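\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Autoeq}{\operatorname{Autoeq}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}

\title{Galois actions on autoequivalences of derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a smooth minimal variety of general type over $\Q$ such that
$\operatorname{Gal}(\Qbar/\Q)$ acts faithfully on the group of components of
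its group of derived autoequivalences. In particular, the latter group is not
finitely generated. There are also examples with trivial canonical class,
weak Fano examples, and a rational threefold.
\end{abstract}


\section{Introduction}

By a theorem of Bondal and Orlov \cite{BO2}, if the canonical or
anti-canonical divisor of a smooth projective variety $X$ is ample, then every
autoequivalence of $D^b(X)$ is composed of an automorphism, a line bundle and
a shift. Kawamata proved the same for orbifolds whose canonical divisor
generates the local class groups, and showed that spherical twists appear
without this hypothesis (\cite{stacks}~Theorem~7.2 and Remark~7.3).
This paper is concerned with the next case, in which $\pm K_X$ is nef and big.

Such a variety has a crepant morphism to its (anti-)canonical model, and one
would like to read off the autoequivalences from the geometry of this
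morphism. Ishii and Uehara \cite{IU} achieved this for surfaces of general
type whose canonical models have singularities of type $A$. The only new
generators there are the twists along $(-2)$-curves. In any dimension, a
variety of general type has only finitely many minimal models (\cite{BCHM}).
It is therefore natural to ask whether its autoequivalences are generated by
flop functors and finitely many twists.

We prove that there is no description of this kind. The obstruction is
arithmetic: the autoequivalences of a single minimal variety can require all
algebraic numbers for their definition.

Let $k$ be an algebraically closed field of characteristic $0$, and $X$ a
smooth projective variety defined over $\Q$. We write $D^b(X)$ for the bounded
derived category of coherent sheaves on $X \otimes k$, and $\Autoeq(X)$ for
the group of isomorphism classes of its $k$-linear exact autoequivalences.
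The identity component $\Autoeq^0(X) = \Aut^0(X) \ltimes \Pic^0(X)$ is a
normal subgroup (\cite{Rouquier}). We call
\[
\Gamma(X) = \Autoeq(X)/\Autoeq^0(X)
\]
the {\it group of components}. The group $\Aut(k)$ of field automorphisms acts
on $\Gamma(X)$ by conjugating Fourier-Mukai kernels.

Our main result is the following:

\begin{Thm}\label{main}
There exists a smooth projective variety $X$ defined over $\Q$ of each of the
following types:

(1) $K_X$ is nef and big, and $\dim X = 22$;

(2) $K_X \sim 0$, and $\dim X = 22$;

(3) $-K_X$ is nef and big, and $\dim X = 22$;

(4) $X$ is a rational threefold;

\noindent
such that any $\sigma \in \Aut(k)$ which acts trivially on $\Gamma(X)$ fixes
all algebraic numbers. In particular, for $k = \Qbar$, the action of
$\operatorname{Gal}(\Qbar/\Q)$ on $\Gamma(X)$ is faithful.
For any $k$, the group $\Gamma(X)$ is not finitely generated.
\end{Thm}

This is a statement of the same type as Belyi's theorem \cite{Belyi} on the
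fundamental group of the line minus three points. We note that it is a
negative result, and that it falls short of the two central questions on
derived equivalences. It decides neither whether birational minimal models are
derived equivalent, nor whether Hodge numbers are derived invariants.

In \S 2 we recall spherical twists, and reduce the theorem to the construction
of sufficiently many spherical objects.

In \S 3 we find a family of rational surfaces whose total space contains a
rigid rational curve over almost every algebraic value of the parameter
(Theorem~\ref{curves}). We use automorphisms which act on an invariant curve
by $x \mapsto x+1$ and $x \mapsto \lambda x$. This device is due to Lesieutre
\cite{Lesieutre}, and was developed by Dinh and Oguiso \cite{DO}, in order to
construct automorphism groups which are not finitely generated. The new point
is to let $\lambda$ vary. A word in these automorphisms then evaluates an
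arbitrary polynomial in $\lambda$, and a rigid curve appears at each of its
simple roots.

In \S 4 we place such a family in a blow-up of $\PP^3$ along a smooth complete
intersection and two points, and turn the curves into exceptional objects.
In \S 5 we carry these objects to a Fano variety (Theorem~\ref{Fano}) by the
method of Kiem, Kim, Lee and Lee \cite{KKLL}.

We prove Theorem~\ref{main} in \S 6. In \S 7 we compare it with birational
geometry. All the Fourier-Mukai partners of our variety of general type are
defined over one number field, while the autoequivalences defined over any
given number field form a subgroup of infinite index.

Varieties are over $k$ unless otherwise stated. Projective bundles parametrize
quotients of rank $1$, and functors between derived categories are derived.


\section{Twists and conjugation}

Let $X$ be a smooth projective variety of dimension $n \ge 2$. An object
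$e \in D^b(X)$ is {\it exceptional} if $\RHom(e,e) \cong k$. An object $s$ is
{\it spherical} if $s \otimes \omega_X \cong s$ and
$\RHom(s,s) \cong k \oplus k[-n]$. By \cite{ST}, a spherical object defines an
autoequivalence $T_s$ with distinguished triangles
\begin{equation}\label{twist}
\RHom(s,a) \otimes s \to a \to T_s(a) \to \RHom(s,a) \otimes s[1],
\end{equation}
and we have $T_s(s) \cong s[1-n]$.

\begin{Lem}\label{rigid}
If $s$ is spherical and $g \in \Autoeq^0(X)$, then $g(s) \cong s$.
\end{Lem}

\begin{proof}
The objects $g(s)$ form a family over the connected group variety
$\Autoeq^0(X)$. They have no negative self-extensions, hence they define a
morphism to the algebraic stack of universally gluable complexes
(\cite{Lieblich}). Since $\Hom(g(s),g(s)[1]) = 0$, each $g(s)$ is an open
point of this stack. Thus the isomorphism class of $g(s)$ is locally constant
in $g$.
\end{proof}

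\begin{Lem}\label{determine}
Let $s$ and $s'$ be spherical objects. If $T_s$ and $T_{s'}$ have the same
image in $\Gamma(X)$, then $s'$ is isomorphic to a shift of $s$.
\end{Lem}

\begin{proof}
We write $T_{s'} \cong T_s \circ g$ with $g \in \Autoeq^0(X)$. By
Lemma~\ref{rigid}, we have $T_s(s') \cong T_{s'}(s') \cong s'[1-n]$. Since
$\Hom(s',s'[1-n]) = 0$, the second arrow of (\ref{twist}) vanishes for
$a = s'$. Hence $s'$ is a direct summand of a direct sum of shifts of $s$.
Both objects are indecomposable, and the Krull-Schmidt theorem applies.
\end{proof}

Assume now that $X$ is defined over $\Q$. An element $\sigma \in \Aut(k)$
induces a semi-linear exact autoequivalence $a \mapsto a^{\sigma}$ of
$D^b(X)$, where we take the convention that $(\cO_p)^{\sigma} = \cO_{\sigma(p)}$
for $p \in X(k)$. It acts on $\Autoeq(X)$ by the rule
$\Phi^{\sigma}(a^{\sigma}) = \Phi(a)^{\sigma}$. The kernel of $\Phi^{\sigma}$
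is the conjugate of that of $\Phi$, hence $(T_s)^{\sigma} \cong T_{s^{\sigma}}$.

A set of objects $\{a_z\}$ in $D^b(X)$, indexed by all but finitely many
$z \in \Qbar$, is said to be {\it separating} if an isomorphism
$a_z^{\sigma} \cong a_z[j]$ for some $\sigma \in \Aut(k)$ and
$j \in \mathbb{Z}$ always implies that $\sigma(z) = z$. A fully faithful
integral functor whose kernel is defined over $\Q$ commutes with conjugation,
and so preserves separating sets.

\begin{Lem}\label{criterion}
If $D^b(X)$ contains a separating set of spherical objects $\{s_z\}$, then the
conclusions of Theorem~\ref{main} hold for $X$.
\end{Lem}

\begin{proof}
Assume that $\sigma$ acts trivially on $\Gamma(X)$. Then $s_z^{\sigma}$ is a
shift of $s_z$ by Lemma~\ref{determine}, hence $\sigma(z) = z$ for all but
finitely many $z \in \Qbar$. Since $\sigma(z+m) = \sigma(z)+m$ for integers
$m$, this holds for all $z \in \Qbar$.

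Suppose that $\Gamma(X)$ is generated by the classes of
$\Phi_1, \dots, \Phi_r$. These functors have kernels by \cite{Orlov1}, and the
kernels are defined over a finitely generated subfield $K \subset k$. Then
$\Aut(k/K)$ acts trivially on $\Gamma(X)$. But $K \cap \Qbar$ is a number
field, so that some element of $\Aut(k/K)$ moves an algebraic number, a
contradiction.
\end{proof}


\section{Rigid curves}

Let $K$ be a field of characteristic $0$. We take distinct points
$x_1, \dots, x_4$ and distinct points $y_1, \dots, y_4$ in $\PP^1(K)$. Let $S$
be the blow-up of $\PP^1 \times \PP^1$ at the $16$ points $(x_i,y_j)$, with
exceptional curves $E_{ij}$. Let $L \subset S$ be the strict transform of the
line $y = y_1$. We use $x$ as a coordinate on $L$.

\begin{Lem}[cf. \cite{Lesieutre}, \cite{DO}]\label{translation}
For any ordering $(a,b,c,d)$ of $\{1,2,3,4\}$, there exists an automorphism of
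$S$ which preserves $L$, fixes the points $x_a, x_b \in L$, and sends
$x_c \in L$ to $x_d$.
\end{Lem}

\begin{proof}
We consider two cycles of four lines
\[
\begin{split}
Q &= \{x = x_a\} + \{x = x_b\} + \{y = y_1\} + \{y = y_2\}, \\
Q' &= \{x = x_c\} + \{x = x_d\} + \{y = y_3\} + \{y = y_4\}.
\end{split}
\]
They are anti-canonical divisors which meet transversally at $8$ of the $16$
points. The other $8$ points are their nodes. Let $S_0$ be the blow-up at
$Q \cap Q'$. The pencil spanned by $Q$ and $Q'$ defines an elliptic fibration
on $S_0$. It is relatively minimal because its fibers are anti-canonical, and
$Q$ and $Q'$ become fibers of type $I_4$. The exceptional curves are sections.

We take $E_{c1}$ as the zero section. By relative minimality, the translation
by $E_{d1}$ extends to an automorphism $\tau$ of $S_0$. These two sections
meet the same component $\{y = y_1\}$ of $Q$. Therefore $\tau$ preserves every
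component of $Q$, and fixes every node of $Q$. It also permutes the nodes of
$Q'$, hence it lifts to $S$. The points $x_a$ and $x_b$ of $L$ correspond to
nodes of $Q$, and $\tau(E_{c1}) = E_{d1}$.
\end{proof}

We normalize the coordinate so that $(x_1,x_2,x_3,x_4) = (0,\infty,1,\lambda)$.
The orderings $(1,2,3,4)$ and $(3,2,1,4)$ give automorphisms $\alpha$ and
$\beta$ which act on $L$ by
\[
\alpha(x) = \lambda x, \quad \beta(x) = (1-\lambda)x + \lambda.
\]
Since $\beta\alpha(x) = \lambda(1-\lambda)x + \lambda$ and
$\alpha\beta(x) = \lambda(1-\lambda)x + \lambda^2$, the automorphism
$\gamma = (\alpha\beta)^{-1}\beta\alpha$ acts by $x \mapsto x+1$. Then
$\alpha^j\gamma\alpha^{-j}$ acts by $x \mapsto x + \lambda^j$. Thus, for any
polynomial $P \in \mathbb{Z}[T]$, there is a word $g_P$ in $\alpha^{\pm 1}$
and $\beta^{\pm 1}$ such that
\begin{equation}\label{word}
g_P(x) = x + P(\lambda) \quad \text{for } x \in L.
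\end{equation}

Now we vary the surface. Let $U$ be a smooth connected curve over $k$,
$\lambda: U \to \mathbb{A}^1 \setminus \{0,1,2\}$ an \'etale morphism, and
$y_1, \dots, y_4: U \to \PP^1$ morphisms with disjoint graphs. Let
$\mathcal{S} \to U$ be the blow-up of $U \times \PP^1 \times \PP^1$ along the
$16$ sections $(x_i,y_j)$, with divisors $\mathcal{E}_{ij}$ and $\mathcal{L}$
as above. Let $D \subset \mathcal{L}$ be the section $x = 2$, and
$\mathcal{S}'$ the blow-up of $\mathcal{S}$ along $D$.

\begin{Thm}\label{curves}
For all but finitely many points $u \in U$ with $\lambda(u) \in \Qbar$, the
fiber $\mathcal{S}'_u$ contains a smooth rational curve $C$ such that
$N_{C/\mathcal{S}'} \cong \cO(-1)^{\oplus 2}$.
\end{Thm}

\begin{proof}
We apply Lemma~\ref{translation} over $K = k(U)$. After removing finitely many
points from $U$, we may assume that $\alpha$ and $\beta$ are automorphisms of
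$\mathcal{S}$ over $U$. Then so are all the $g_P$, and (\ref{word}) holds on
$\mathcal{L}$.

Let $u$ be any remaining point such that $\lambda(u)$ is algebraic. We take a
polynomial $m \in \mathbb{Z}[T]$ which has $\lambda(u)$ as a simple root, and
set
\[
\mathcal{G} = g_{2+m}(\mathcal{E}_{11}).
\]
This is a smooth divisor whose fibers over $U$ are $(-1)$-curves. Since
$\mathcal{E}_{11} \cap \mathcal{L}$ is defined by $x = 0$ on $\mathcal{L}$,
the scheme $\mathcal{G} \cap \mathcal{L}$ is defined by $x = 2 + m(\lambda)$.
Hence $\mathcal{G} \cap D$ is defined by $m(\lambda) = 0$ on $D \cong U$.
Since $\lambda$ is \'etale, $D$ meets $\mathcal{G}$ transversally at one point
$p$ over $u$.

Over a neighborhood of $u$, the strict transform
$\mathcal{G}' \subset \mathcal{S}'$ is therefore the blow-up of $\mathcal{G}$
at $p$. Let $C \subset \mathcal{G}'$ be the strict transform of the fiber
$\mathcal{G}_u$. Then $N_{C/\mathcal{G}'} \cong \cO(-1)$. Since
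$D \not\subset \mathcal{G}$, the divisor $\mathcal{G}'$ is the pull-back of
$\mathcal{G}$, hence
$(\mathcal{G}' \cdot C) = (\mathcal{G} \cdot \mathcal{G}_u) = -1$.
Thus $N_{C/\mathcal{S}'}$ is an extension of $\cO(-1)$ by $\cO(-1)$.
\end{proof}

\begin{Rem}
The curve $C$ has a large degree in general, and it is not extremal. We only
use that it is rigid.
\end{Rem}


\section{Exceptional objects on a blow-up of $\PP^3$}

The sections which were blown up in \S 3 collide when $U$ is compactified.
This is inconvenient for \S 5, where we need a smooth variety with simple
equations. So we take the sections among the branches of one smooth curve.

Let $(t_0:t_1:x:y)$ be coordinates on $\PP^3$. We set
\[
a = t_0^4, \quad b = t_0^8 + t_1^8, \quad c = 2t_0^8 + t_1^8, \quad
\Delta = a^2 - 4b = -3t_0^8 - 4t_1^8,
\]
and define a curve $Z \subset \PP^3$ by
\begin{equation}\label{Z}
x^8 + ax^4 + b = 0, \quad y^8 + c = 0.
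\end{equation}
The binary form $bc\Delta$ has no multiple roots. It follows that each
equation in (\ref{Z}) defines a smooth plane curve, and that the projections
of these curves to the line with coordinates $(t_0:t_1)$ are branched over the
disjoint sets $b\Delta = 0$ and $c = 0$. The curve $Z$ is their fiber product,
hence it is smooth. It is disjoint from the line $l = \{t_0 = t_1 = 0\}$.

Let $V$ be the blow-up of $\PP^3$ at the points $(0:0:1:0)$ and $(0:0:0:1)$ of
$l$, and $N$ the blow-up of $V$ along $Z$.

\begin{Thm}\label{exceptional}
The category $D^b(N)$ contains a separating set of exceptional objects.
\end{Thm}

We first replace $N$ by a flop. The projections $(t_0:t_1:x)$ and
$(t_0:t_1:y)$ map $V$ onto the hypersurface $t_0t'_1 = t_1t'_0$ in
$\PP^2 \times \PP^2$. This is one of the two small resolutions of its node, and
the contracted curve is the strict transform of $l$. The other small
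resolution is $V^+ = \mathbb{F}_1 \times_{\PP^1} \mathbb{F}_1$, where
$\mathbb{F}_1$ is the blow-up of $\PP^2$ at $(0:0:1)$. The curve $Z$ is
disjoint from the flopping curves. Thus the blow-up $N^+$ of $V^+$ along $Z$
is obtained from $N$ by a standard flop. By \cite{BO1}, the structure sheaf of
the common blow-up is the kernel of an equivalence $D^b(N^+) \cong D^b(N)$.
This kernel is defined over $\Q$, so it is enough to prove
Theorem~\ref{exceptional} for $N^+$.

Let $\pi: N^+ \to \PP^1$ be the projection, and put $t_0 = 1$. A general fiber
of $\pi$ is the blow-up of $\PP^1 \times \PP^1$ at the $64$ solutions $(x,y)$
of (\ref{Z}).

\begin{Lem}\label{domination}
There exist an \'etale morphism $U \to \PP^1$ from a connected curve, a family
$\mathcal{S}' \to U$ as in \S 3, and a proper birational morphism
\[
h: N^+ \times_{\PP^1} U \to \mathcal{S}'
\]
over $U$, such that $\lambda(u) \in \Qbar$ for any point $u$ lying over an
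algebraic point of $\PP^1$.
\end{Lem}

\begin{proof}
We choose $U$ such that all the roots of the two equations (\ref{Z}) are
regular functions on $U$, and such that $bc\Delta$ does not vanish there.
The roots of the first equation are $i^j\xi$ and $i^j\eta$ for $0 \le j < 4$,
where $i^2 = -1$. The four points $i^j$ are harmonic, that is, their cross
ratios are $-1$, $2$ and $1/2$. Hence there is a M\"obius transformation $\mu$
over $\Q(i)$ which sends them to the set $\{0,\infty,1,2\}$.

We take $\mu(x/\xi)$ as the new coordinate $x$, and set $\lambda = \mu(r)$
for $r = \eta/\xi$. We have
\[
r^4 + 2 + r^{-4} = a^2/b = 1/(1+t_1^8).
\]
Therefore $\lambda$ is not constant, and it takes algebraic values where $t_1$
does. We shrink $U$ so that $\lambda$ becomes \'etale. Let $y_1, \dots, y_4$
be four roots of the second equation. Then the $17$ sections which define
$\mathcal{S}'$ are among the $64$ sections, and $h$ is the blow-up along the
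remaining ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exceptional}]
For all but finitely many $z \in \Qbar$, there are a point $u \in U$ over
$t_1 = z$ and a curve $C \subset \mathcal{S}'_u$ as in Theorem~\ref{curves}.
We write $N_C$ for its normal bundle. On $\mathcal{S}'$ we have
$\mathcal{E}xt^p(\cO_C,\cO_C) \cong \Lambda^pN_C$ and
$R\mathcal{H}om(\cO_C,\cO) \cong \Lambda^2N_C[-2]$. The restriction
$\rho: \cO \to \cO_C$ induces an isomorphism
$\mathcal{E}xt^2(\cO_C,\cO) \to \mathcal{E}xt^2(\cO_C,\cO_C)$.
Since $N_C$ is acyclic and $\Lambda^2N_C \cong \cO(-2)$, the object
$q = \cO_C$ satisfies
\begin{equation}\label{ext}
\begin{split}
&\RHom(\cO,q) = k\rho, \quad \RHom(q,\cO) \cong k[-3], \\
&\RHom(q,q) \cong k \oplus k[-3], \\
&\rho_*: \Hom(q,\cO[3]) \to \Hom(q,q[3]) \text{ is an isomorphism.}
\end{split}
\end{equation}

We transfer $q$ to $N^+$. The functor $h^*$ is fully faithful and preserves
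the structure sheaf, because $h$ is a blow-up with a smooth center. We shrink
$U$ so that $u$ is the only point over $z$. Then the \'etale morphism
$j: N^+ \times_{\PP^1} U \to N^+$ is an isomorphism over every infinitesimal
neighborhood of $\pi^{-1}(z)$. The object $q_z = j_*h^*\cO_C$ belongs to
$D^b(N^+)$ and is supported on $\pi^{-1}(z)$. The groups in (\ref{ext}) are
the hypercohomology groups of complexes supported on this fiber, so they do
not change under $j^*$. Hence (\ref{ext}) holds on $N^+$ for $q = q_z$.

We define $e_z$ by a distinguished triangle
\[
e_z \to \cO_{N^+} \xrightarrow{\rho} q_z \to e_z[1].
\]
Since $N^+$ is rational, $\cO_{N^+}$ is exceptional, and we obtain
$\RHom(\cO_{N^+},e_z) = 0$. Therefore
\[
\begin{split}
\RHom(e_z,e_z) &\cong \RHom(q_z,e_z)[1] \\
&\cong \text{cone}\{\RHom(q_z,\cO_{N^+}) \to \RHom(q_z,q_z)\} \cong k.
\end{split}
\]

It remains to check that the set $\{e_z\}$ is separating. Let $W_z$ be the set
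of closed points $p \in N^+$ such that the total cohomology of
$e_z \otimes k(p)$ has dimension greater than $1$. It is contained in
$\pi^{-1}(z)$. It is not empty, because $j^*e_z$ is the derived pull-back by
$h$ of the ideal sheaf of $C$, whose derived fiber at a point of $C$ has
dimension $3$. If $e_z^{\sigma}$ is a shift of $e_z$, then $\sigma$ preserves
$W_z$, hence $\sigma(z) = z$.
\end{proof}


\section{A Fano variety}

We use the following result of Orlov (\cite{Orlov2}~\S 2). Let $\mathcal{V}$
be a locally free sheaf of rank $r \ge 2$ on a smooth projective variety $B$,
with a section whose zero scheme $N$ is smooth of codimension $r$. Let
$F \subset \PP(\mathcal{V})$ be the zero scheme of the corresponding section of
$\cO(1)$. Then $F$ is a smooth divisor containing $\PP(\mathcal{V}\vert_N)$,
and the pull-back to $\PP(\mathcal{V}\vert_N)$ followed by the push-forward to
$F$ is a fully faithful functor $D^b(N) \to D^b(F)$. As in \cite{KKLL}, we
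make $-K_F$ ample by adding linear equations.

\begin{Thm}\label{Fano}
There exists a smooth projective variety $F$ of dimension $21$ defined over
$\Q$ such that $-K_F$ is very ample and $D^b(F)$ contains a separating set of
exceptional objects.
\end{Thm}

\begin{proof}
Let $\mathcal{Q} = T_{\PP^2}(-1)$. The blow-up of $\PP^3$ at a point is the
zero scheme of a section of $\cO(1) \boxtimes \mathcal{Q}$ on
$\PP^3 \times \PP^2$. The blow-up along $Z$ is a divisor of type $(8,1)$ in
$\PP^3 \times \PP^1$. Our three centers are disjoint, so that $N$ is the fiber
product of these blow-ups over $\PP^3$. We embed $\PP^3$ linearly in $\PP^8$,
and set
\[
B = \PP^8 \times \PP^1 \times \PP^2 \times \PP^2,
\]
with hyperplane classes $H_0, \dots, H_3$. Then $N$ is the zero scheme of a
section, defined over $\Q$, of the sheaf
\[
\mathcal{V} = \cO(8H_0+H_1) \oplus \mathcal{Q}_2(H_0) \oplus
\mathcal{Q}_3(H_0) \oplus \cO(H_0)^{\oplus 5},
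\]
where $\mathcal{Q}_2$ and $\mathcal{Q}_3$ are pulled back from the last two
factors. We have $\dim B = 13$ and $r = 10$, hence $\dim F = 21$.
By Theorem~\ref{exceptional}, $D^b(F)$ contains a separating set of
exceptional objects.

Let $\zeta$ be the class of $\cO(1)$ on $\PP(\mathcal{V})$. Since
$c_1(\mathcal{V}) = 17H_0 + H_1 + H_2 + H_3$, the adjunction formula gives
\[
-K_F = 9\zeta - K_B - c_1(\mathcal{V})
= 9(\zeta - H_0) + (H_0 + H_1 + 2H_2 + 2H_3).
\]
The sheaf $\mathcal{V}(-H_0)$ is globally generated. Hence $\zeta - H_0$ is
free, and it is very ample over $B$. The last term is very ample on $B$.
Therefore $-K_F$ is very ample.
\end{proof}


\section{Proof of Theorem~\ref{main}}

By Lemma~\ref{criterion}, we have to find a variety of each type with a
separating set of spherical objects. We treat the first three types together.

\subsection{Step 1}

We embed the variety $F$ of Theorem~\ref{Fano} as a divisor with normal bundle
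$\omega_F$.

Let $P = \PP(\cO_F \oplus \omega_F^{-1})$, and $H$ the class of $\cO_P(1)$.
Then $H$ is free and big, and $K_P = -2H$. The quotient $\cO_F$ defines a
section $F_0 \subset P$ with $N_{F_0/P} \cong \omega_F$ and with a
trivialization of $\cO_{F_0}(H)$ over $\Q$.

Let $m$ be a positive integer. By Bertini's theorem, there is a section
$w \in H^0(P,2mH)$ defined over $\Q$ whose divisor is smooth and disjoint from
$F_0$. We multiply $w$ by a rational number so that $w\vert_{F_0} = 1$. Let
$\phi: X_m \to P$ be the double covering $v^2 = w$. Then $X_m$ is a smooth
projective variety of dimension $22$ defined over $\Q$, and
\[
K_{X_m} = (m-2)\phi^*H.
\]
Thus $X_3$, $X_2$ and $X_1$ are of types (1), (2) and (3), respectively.

The equation $v = 1$ lifts $F_0$ to an embedding $\iota: F \to X_m$ defined
over $\Q$. Since $\phi$ is \'etale over $F_0$, its normal bundle is
$\omega_F$. The projection $p: X_m \to F$ satisfies $p\iota = \text{Id}_F$.

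\subsection{Step 2}

We construct spherical objects on $X = X_m$, following \cite{ST}.

Let $\{e_z\}$ be a separating set of exceptional objects on $F$, and set
$s_z = \iota_*e_z$. Since $\iota^*\omega_X$ is trivial, we have
$s_z \otimes \omega_X \cong s_z$. There is a distinguished triangle
\[
e_z \otimes \omega_F^{-1}[1] \to \iota^*\iota_*e_z \to e_z \to
e_z \otimes \omega_F^{-1}[2].
\]
We apply $\RHom(\bullet,e_z)$ to it. We have $\RHom(e_z,e_z) \cong k$, and
\[
\RHom(e_z \otimes \omega_F^{-1}[1],e_z) \cong k[-22]
\]
by Serre duality on $F$. Hence $\RHom(s_z,s_z) \cong k \oplus k[-22]$, and
$s_z$ is spherical.

If $s_z^{\sigma} \cong s_z[j]$, then we obtain $e_z^{\sigma} \cong e_z[j]$ by
applying $p_*$. Therefore the set $\{s_z\}$ is separating.

\subsection{Step 3}

We construct the threefold.

In \S 3, we take $U = \mathbb{A}^1 \setminus \{0,1,2\}$ with coordinate
$\lambda$, and constant sections $y_j \in \Q$. Then $\mathcal{S}'$ is a
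rational threefold defined over $\Q$. Let $X$ be a smooth projective
compactification over $\Q$. For all but finitely many $z \in \Qbar$,
Theorem~\ref{curves} gives a curve $C_z \subset \mathcal{S}'$ in the fiber
$\lambda = z$ with normal bundle $\cO(-1)^{\oplus 2}$. We have
$(K_X \cdot C_z) = 0$, hence $\cO_{C_z}$ is spherical by (\ref{ext}). Its
support determines $z$, so that these objects form a separating set.

This completes the proof of Theorem~\ref{main}.


\section{Applications}

In contrast with the equivalences, the varieties which are derived equivalent
to a variety of general type need only finitely many algebraic numbers.

\begin{Thm}\label{partners}
Let $X$ be a smooth projective variety of general type defined over $\Q$.
Then there exists a number field $K$ with the following property: any smooth
projective variety $Y$ over $\mathbb{C}$ with $D^b(Y) \cong D^b(X)$ has a
model over $K$ which is isomorphic to $X$ in codimension $1$ over $K$.
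\end{Thm}

\begin{proof}
We choose $K$ such that the N\'eron-Severi group of $X \otimes \mathbb{C}$ is
generated by divisors defined over $K$. By \cite{DK}~Theorem~2.3, $X$ and $Y$
are $K$-equivalent, hence isomorphic in codimension $1$. Let $A$ be an ample
divisor on $Y$, and $D$ a divisor on $X$ defined over $K$ which is
algebraically equivalent to the strict transform of $A$. Since the birational
map identifies $\Pic^0(X)$ with $\Pic^0(Y)$, the strict transform of $D$ on
$Y$ is algebraically equivalent to $A$, hence ample. Therefore
\[
Y \cong \text{Proj} \bigoplus_{m=0}^{\infty} H^0(X,mD),
\]
and the right hand side is defined over $K$ together with the rational map
from $X$.
\end{proof}

\begin{Cor}\label{index}
Let $X$ be any of the varieties in Theorem~\ref{main}, and $K \subset k$ a
finitely generated subfield. Then the autoequivalences whose kernels are
defined over $K$ generate a subgroup of infinite index in $\Gamma(X)$.
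\end{Cor}

\begin{proof}
If the index were finite, we could enlarge $K$ to a finitely generated field
$K'$ over which representatives of all the cosets are defined. Then
$\Aut(k/K')$ would act trivially on $\Gamma(X)$, though it moves some
algebraic number.
\end{proof}

\begin{Rem}
Let $X$ be the variety of type (1).

(1) The usual kernels for flops, such as the structure sheaves of graphs
twisted by line bundles, are defined over the field of definition of the flops
and the line bundles. By Theorem~\ref{partners} and Corollary~\ref{index}, the
autoequivalences composed of such functors between the Fourier-Mukai partners
of $X$ form a subgroup of infinite index.

(2) The objects $s_z$ are supported on the divisor $\iota(F)$, which is
contracted to a point of the canonical model. Thus the failure of finite
generation is caused by a single isolated canonical singularity, the
anti-canonical cone over $F$.
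\end{Rem}

\begin{Rem}
We made no attempt to minimize the dimension $22$. We do not know whether
$\Gamma(X)$ is finitely generated for every smooth minimal threefold of
general type.
\end{Rem}


\end{document}
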